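\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,latexsym}

\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Inn{\operatorname{Inn}}
\def\Ker{\operatorname{Ker}}
\def\OutF{\operatorname{Out}^{\mathrm F}}
\def\OutFC{\operatorname{Out}^{\mathrm{FC}}}
\def\Hin{H_{\mathrm{in}}}
\def\Hout{H_{\mathrm{out}}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Configuration space groups and combinatorial cuspidalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we prove that every outer automorphism of the two-point
configuration space group of a hyperbolic curve which respects the two
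projections extends uniquely to any number of points. This settles the cases
$n\geq 2$ of the combinatorial cuspidalization problem which remained after
the work of Hoshi and Mochizuki.

We begin with the groups. Let $\Sigma$ be either the set of all primes or a
set consisting of one prime. Let $X$ be a curve of genus $g$ with $r$
punctures, $2g-2+r>0$, over an algebraically closed field whose
characteristic is not in $\Sigma$. We put
$$
X_n=\{(x_1,\dots,x_n)\in X^n \mid x_i\neq x_j \text{ for } i\neq j\},
$$
and write $\Pi_n$ for the pro-$\Sigma$ fundamental group of $X_n$. Thus
$\Pi_n$ is the profinite or the pro-$\ell$ completion of a pure surface braid
group. Forgetting the $i$-th point gives a surjection $\Pi_n\to\Pi_{n-1}$.
Its kernel $K_i$ is the pro-$\Sigma$ fundamental group of $X$ minus $n-1$
points.

Next we describe the automorphisms, following \cite{M3}. An automorphism of
$\Pi_n$ is called F-admissible if it preserves every $K_i$. It then acts on
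each of the quotients $\Pi_m$ given by the first $m$ points. It is called
FC-admissible if, in addition, it permutes the cuspidal inertia subgroups of
$\Ker(\Pi_m\to\Pi_{m-1})$ for $1\leq m\leq n$. We obtain subgroups
$\OutFC(\Pi_n)\subset\OutF(\Pi_n)\subset\Out(\Pi_n)$. The problem is to decide
for which $n$ the first two groups agree, and for which $n$ their elements
lift to $\Pi_{n+1}$. Our answer is the following.

\begin{theorem}[Main Theorem]
\label{thm:main}
For every $(g,r)$ and every $n\geq 2$, the following statements hold.
\begin{enumerate}
\item $\OutF(\Pi_n)=\OutFC(\Pi_n)$.
\item The homomorphism $\OutF(\Pi_{n+1})\to\OutF(\Pi_n)$ is bijective.
\end{enumerate}
\end{theorem}

Both statements were known for $n\geq3$ if $r>0$, and for $n\geq 4$ if $r=0$,
by Mochizuki \cite{M3} and Hoshi--Mochizuki \cite[Theorem B]{HM1},
\cite[Theorem A]{HM3}. As far as we know, the other cases were open, except
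for what follows from the additional symmetries of $X_n$ in types $(0,3)$ and
$(1,1)$ \cite{HMM}. The bound $n\geq2$ cannot be lowered, since
$\OutFC(\Pi_2)\to\OutFC(\Pi_1)$ is not surjective when $2g-2+r>1$
\cite[Theorem A (iii)]{HM3}. (See Ihara \cite{I} and Tsunogai \cite{T} for
earlier stability theorems concerning graded Lie algebras.)

\begin{corollary}
\label{cor:main}
\begin{enumerate}
\item The map $\OutF(\Pi_2)\to\Out(\Pi_1)$ is injective, also for proper $X$.
\item If $2g-2+r>1$, then
$\Out(\Pi_n)\simeq\OutF(\Pi_2)\times\mathfrak S_n$ for all $n\geq2$.
\item The tripod homomorphism induces a surjection from $\OutF(\Pi_2)$ onto
the pro-$\Sigma$ Grothendieck--Teichm\"uller group $\mathrm{GT}$.
\end{enumerate}
\end{corollary}

The basic example is $X=\mathbf P^1-\{0,1,\infty\}$, where $X_n=M_{0,n+3}$.
Here the theorem expresses the known fact that the relations on $M_{0,5}$, in
particular the pentagon, suffice to define an automorphism on every
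$M_{0,n+3}$ (\cite{HS}, \cite{HMM}). At the other extreme, let $X$ be proper.
Then the only boundary divisor of $X_2$ is the diagonal, and no boundary
stratum is a copy of $M_{0,4}$ or $M_{0,5}$. The theorem says that an
automorphism of $\Pi_2$ nevertheless determines a solution of the pentagon
equation.

We now outline the proof. The fiber group $G$ of $X_{n+1}\to X_n$ is obtained
from the fiber group $F$ of $X_n\to X_{n-1}$ by attaching the group
$T=\la t,t'\ra$ of a twice punctured disc. An automorphism $\alpha$ of $\Pi_n$
acts on $F$, and we have to find its action on $T$. Gluing of this kind is
also the starting point in \cite{M3} and \cite{T}, where the action on $T$ is
taken from a tripod which is already present in the given group or Lie
algebra. We choose the action on $T$ arbitrarily instead, and correct it
afterwards. The arbitrary choice transports the monodromy
$\rho:\Pi_n\to\Out(G)$ to a second homomorphism $\rho'$, which agrees with
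$\rho$ along the diagonal. We show the following.
\begin{enumerate}
\item For a simple loop $a$, the automorphism $\rho'(a)$ is supported on an
annulus. Its normalizations on the two sides of the annulus differ by an
element $s_a$ in the group of the annulus.
\item Comparing the three annuli in a pair of pants, we find that $s_a$ lies
in $T$ and is the same element $s$ for all the standard generators $a$.
\end{enumerate}
The substitution $t\mapsto s$ is the required correction.

Section \ref{sec:prelim} lists the results which we quote. The monodromy
$\rho$ is described in Section \ref{sec:monodromy}, and the element $s$ is
constructed in Section \ref{sec:rigidity}. In Section \ref{sec:proof} we show
that cusps are preserved and finish the proof.

\section{Preliminary}
\label{sec:prelim}

Subgroups of profinite groups are closed and homomorphisms are continuous.
The symbol $\la\ \ra$ denotes the closed subgroup generated. We put
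$\Inn(w)(u)=wuw^{-1}$, and compose paths from left to right.

\subsection{Surface groups}

Let $Y$ be an oriented surface with finitely many punctures which is
hyperbolic, that is, $\chi(Y)<0$. Let $\pi$ be its pro-$\Sigma$ fundamental
group. A \emph{decomposition} of $Y$ is a finite set $\mathcal C$ of disjoint
simple closed curves which cuts $Y$ into hyperbolic surfaces, called pieces.
Pieces, curves of $\mathcal C$ and punctures define conjugacy classes of
subgroups of $\pi$, which are called verticial, nodal and cuspidal
respectively. The following facts are in \cite[Proposition 2.5]{M1},
\cite[Remark 1.1.3, Proposition 1.2]{M2} and
\cite[Lemmas 1.5, 1.7, 1.9]{HM1}.

\begin{proposition}
\label{prop:surface}
\begin{enumerate}
\item The group $\pi$ is center-free. The pro-$\Sigma$ fundamental groups of
the pieces, of the curves in $\mathcal C$, and of small circles around the
punctures inject into $\pi$.
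\item A nodal or cuspidal subgroup is its own normalizer. Two such subgroups
with nontrivial intersection are equal, and belong to the same curve or
puncture.
\item Let $V,V'$ be groups of pieces $v,v'$, with $V=V'$ if $v=v'$. Suppose
that $V\cap wV'w^{-1}\neq1$. Then either $v=v'$ and $w\in V$, or the
intersection is conjugate in $V$ to the group of a boundary component of $v$
which is glued to $v'$.
\end{enumerate}
\end{proposition}

In particular, if $a$ is represented by a simple closed curve which is not
null-homotopic, then the centralizer of any nontrivial element of $\la a\ra$
is $\la a\ra$. A verticial subgroup is its own normalizer, and the groups of
different pieces are not conjugate. If $v$ is not glued to itself, then $V$ is
malnormal: $V\cap wVw^{-1}=1$ for $w\notin V$.

We also use the following case of the combinatorial Grothendieck conjecture,
proved by Hoshi and Mochizuki \cite[Theorem A]{HM1}. In their terminology,
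$\tau$ generates an outer representation of NN-type.

\begin{theorem}
\label{thm:CGC}
Assume that $Y$ has a puncture. Let $\tau\in\Out(\pi)$ be the product of the
Dehn twists along all the curves of $\mathcal C$, each with exponent $\pm1$.
If an automorphism of $\pi$ permutes the cuspidal subgroups and commutes with
$\tau$ in $\Out(\pi)$, then it permutes the verticial subgroups.
\end{theorem}

\subsection{Configuration space groups}

By \cite[Proposition 2.2]{MT}, the homotopy sequences of the projections
$X_n\to X_{n-1}$ remain exact after pro-$\Sigma$ completion, and the groups
are invariant under specialization. We may therefore assume that $X$ is a
Riemann surface.

\begin{theorem}
\label{thm:known}
Let $n\geq1$.
\begin{enumerate}
\item \textup{(\cite[Theorem B]{HM1})} The map
$\OutFC(\Pi_{n+1})\to\OutFC(\Pi_n)$ is injective, and $\OutFC(\Pi_n)$
commutes with $\mathfrak S_n\subset\Out(\Pi_n)$.
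\item \textup{(\cite[Theorem A]{HM2})} An F-admissible automorphism of
$\Pi_{n+1}$ induces an FC-admissible automorphism of each quotient
$\Pi_{n+1}/K_i\simeq\Pi_n$.
\item \textup{(\cite[Corollary 6.3]{MT})} If $2g-2+r>1$, every automorphism
of $\Pi_n$ permutes the subgroups $K_i$.
\item \textup{(\cite[Theorem C]{HM3})} If $n\geq4$, the tripod homomorphism
maps $\OutFC(\Pi_n)$ onto $\mathrm{GT}$.
\end{enumerate}
\end{theorem}

Corollary \ref{cor:main} is immediate from Theorem \ref{thm:main} together
with (1), (3) and (4). Statements (3) and (4) are not used elsewhere.

\section{Monodromy}
\label{sec:monodromy}

\subsection{The diagonal}

From now on $n\geq2$. Fix distinct points $x_1,\dots,x_{n-2}$ of $X$, and put
$S=X-\{x_1,\dots,x_{n-2}\}$. Let $\Delta\subset S$ be a small closed round
disc with center $x=x_{n-1}$. Choose a base point $*\in\partial\Delta$, and
let $y=x_n$ be the midpoint of the radius from $x$ to $*$. We write
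$$
F,\qquad T,\qquad G
$$
for the pro-$\Sigma$ fundamental groups at $*$ of $S-\{x\}$,
$\Delta-\{x,y\}$ and $S-\{x,y\}$. Sliding $y$ along the radius to $*$
identifies two base points of $X_n$, and we have exact sequences
$$
1\to F\to\Pi_n\to\Pi_{n-1}\to1,\qquad 1\to G\to\Pi_{n+1}\to\Pi_n\to1 .
$$
Let $\rho:\Pi_n\to\Out(G)$ be given by conjugation. Since $G$ is center-free,
\begin{equation}
\label{eq:fiber product}
\Pi_{n+1}=\{(E,p)\in\Aut(G)\times\Pi_n\mid E\text{ represents }\rho(p)\}.
\end{equation}
The monodromy of each fibration preserves the orientation and fixes every
puncture. Hence $\Pi_n$ fixes the conjugacy class of every element of a
cuspidal subgroup, both in $F$ and in $G$.

The complement of the interior of $\Delta$ is a deformation retract of
$S-\{x\}$ and lies in $S-\{x,y\}$. In this way \emph{we regard $F$ also as a
subgroup of $G$}. Let $c\in F$ be the positively oriented loop
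$\partial\Delta$, let $t\in T$ be the positive loop around $y$ attached to $*$
by the radius, and put $t'=t^{-1}c$. Then $t'$ is a loop around $x$, the group
$T$ is free on $t,t'$, and by van Kampen's theorem
$$
G=F\amalg_{\la c\ra}T=F\amalg\la t\ra .
$$
Let $N$ be the normal closure of $t$ in $G$. Then $F\cap N=1$ and $G/N=F$;
this quotient corresponds to filling in $y$.

\begin{lemma}
\label{lemma:diagonal}
Let $D$ be the normalizer of $\la c\ra$ in $\Pi_n$. Then $\Pi_n=FD$ and $D$
centralizes $c$. For $\delta\in D$, the class $\rho(\delta)$ is represented by
the automorphism $\hat\delta$ given by
$$
\hat\delta(u)=\delta u\delta^{-1}\quad(u\in F),\qquad
\hat\delta(u)=u\quad(u\in T),
$$
where $\delta u\delta^{-1}\in F$ is computed in $\Pi_n$.
\end{lemma}

\begin{proof}
Let $\mathcal U\to X_{n-1}$ be the circle bundle of tangent directions at the
last point. To $v\in\mathcal U$ we attach continuously a small disc
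$\Delta_v$ around this point, the boundary point $*_v$ in the direction $v$,
and the midpoint $y_v$ of the radius. Let $D'$ be the closure of the image of
$\pi_1(\mathcal U)$ under the map $\mathcal U\to X_n$ which adds $y_v$, or
equivalently $*_v$. Then $D'$ contains $c$ and surjects onto $\Pi_{n-1}$. A
loop in $\mathcal U$ acts on both copies of $F$ by the monodromy of the bundle
of complements of the discs $\Delta_v$, pointed at $*_v$. It acts trivially on
$T$, because the marked discs form a trivial bundle. This gives the formula
for $\delta\in D'$, and shows that $D'$ centralizes $c$. Finally $D=D'$, since
$D\cap F=\la c\ra$ by Proposition \ref{prop:surface}.
\end{proof}

\subsection{Annuli and pairs of pants}

Let $\gamma$ be a simple loop at $*$ which meets $\Delta$ only in $*$ and is
not null-homotopic in $S$. A regular neighborhood $\mathcal A$ of
$\Delta\cup\gamma$ is an annulus. Its inner boundary runs along $\gamma$, and
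its outer boundary runs along $\gamma$ and $\partial\Delta$. We orient
$\gamma$ so that these curves, joined to $*$ by short arcs, represent $a$ and
$ac$, where $a\in F$ is the class of $\gamma$. We then call $a$
\emph{admissible}.

Let $\Hin(a)$ and $\Hout(a)$ be the groups of the components of
$S-\mathcal A$ adjacent to the inner and the outer boundary, based by means of
these arcs. They are subgroups of $F$, and
$$
a\in\Hin(a),\qquad ac\in\Hout(a).
$$
If $\gamma$ is nonseparating, the two components coincide. In this case a loop
$e\in F$ which leaves $\mathcal A$ through the inner boundary and returns
through the outer one satisfies $\Hin(a)=e\Hout(a)e^{-1}$. In the separating
case all references to $e$ are to be omitted. The group $G$ is generated by
$\Hin(a)$, $\Hout(a)$, $e$ and $at$.

Since $S$ is hyperbolic, each component of $S-\mathcal A$ is hyperbolic or a
once punctured disc, and at least one is hyperbolic. Let $\mathcal C_a$ be the
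set of boundary curves of the hyperbolic components. It is a decomposition of
$S-\{x,y\}$ and also of $S-\{x\}$. In $G$, the piece around $\Delta$ has the
group
$$
A_a=\la a,t,t'\ra ,
$$
which is free of rank $3$ and malnormal. Each of $\Hin(a)$, $\Hout(a)$ is
verticial or cuspidal.

\begin{lemma}
\label{lemma:push}
Let $a$ be admissible.
\begin{enumerate}
\item The class $\rho(a)$ is represented by an automorphism $\tau_a$ which is
the identity on $\Hout(a)$, equals $\Inn(t^{-1})$ on $\Hin(a)$, and satisfies
$$
\tau_a(e)=t^{-1}e,\quad \tau_a(at)=at,\quad
\tau_a(t)=(at)^{-1}t(at),\quad \tau_a(t')=t'.
$$
\item There is an element $q_a\in D$ which commutes with $a$ in $\Pi_n$, and
whose outer actions on $F$ and on $G$ are the products of the Dehn twists
along the curves of $\mathcal C_a$ with exponents $\pm1$. Its outer action on
$F$ has a representative which is the identity on $\Hout(a)$ and sends $c$ to
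$(ac)^{-1}c(ac)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Pushing $y$ along $\gamma$ is the product of opposite Dehn twists along the
simple curves $at$ and $a$ \cite[\S4.2]{FM}. Seen from the outer boundary,
the first twist conjugates $t$ and $\Hin(a)$ by $(at)^{-1}$ and sends $e$ to
$(at)^{-1}e$. The second conjugates $\Hin(a)$ by $a$, sends $e$ to $ae$ and
fixes $t$. Both fix $t'$ and $\Hout(a)$. The signs are those of the pure braid
relation $x_{12}ux_{12}^{-1}=(x_{13}x_{23})^{-1}u(x_{13}x_{23})$ for
$u\in\la x_{13},x_{23}\ra$.

2. Write $\mathcal A=S^1\times[0,1]$, and let $q_a$ be the loop traced by
$(x,y)$ under a full rotation in the direction of $\gamma$. As an orbit of a
circle action, it is central in the two-strand pure braid group of
$\mathcal A$, so it commutes with $a$. It carries $\Delta$ along, so it lies
in $D$. Its monodromy is the product of opposite twists along the two boundary
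curves, and the last formula is obtained as in 1.
\end{proof}

\begin{definition}
A \emph{pants pair} is a pair $(a_1,a_2)$ of admissible elements, represented
by loops $\gamma_1,\gamma_2$ meeting only in $*$, with the following
properties.
\begin{enumerate}
\item A regular neighborhood of $\Delta\cup\gamma_1\cup\gamma_2$ is a pair of
pants, whose boundary curves run along $\gamma_1$, along $\gamma_2$, and along
$\gamma_1\gamma_2\,\partial\Delta$.
\item The loop $\gamma_1\gamma_2$ is not null-homotopic in $S$.
\end{enumerate}
\end{definition}

Thus $\gamma_1,\gamma_2,\partial\Delta$ look like three consecutive petals in
the plane, the third being filled by $\Delta$.

\begin{lemma}
\label{lemma:pants}
Let $(a_1,a_2)$ be a pants pair.
\begin{enumerate}
\item The element $a_1a_2$ is admissible, and
$$
a_1\in\Hout(a_2),\qquad a_1a_2a_1^{-1}\in\Hout(a_1),\qquad
a_1,a_2\in\Hin(a_1a_2).
$$
\item The groups $\la a_1,a_2,t,t'\ra\subset G$ and
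$\la a_1,a_2,c\ra\subset F$ are verticial for a suitable decomposition, and
are free on the given generators.
\item $(a_2,\,a_2^{-1}a_1a_2)$ is a pants pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $a_1a_2$ is represented by one petal which surrounds the first
two, so both lie on its inner side. The loop $\gamma_1$ lies in the corner at
$*$ where the outer boundary $a_2c$ begins. The loop $\gamma_2$ is reached by
following the outer boundary $a_1c$ along $\gamma_1$. This proves 1. For 2,
take the boundary curves of the pair of pants, discard those which bound
punctured discs, and keep only one of two parallel curves. Then apply
Proposition \ref{prop:surface}. For 3, apply to $\gamma_1,\gamma_2$ a half
twist of the pair of pants which exchanges the first two boundary components
and fixes $\Delta$.
\end{proof}

\begin{lemma}
\label{lemma:generators}
There is a set $\mathcal G$ of at least two admissible elements generating
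$F$ such that the following graph is connected: the vertex set is
$\mathcal G$, and two vertices are joined if they form a pants pair in some
order. If $S$ has punctures, then $\mathcal G$ contains an element whose inner
side is a punctured disc.
\end{lemma}

\begin{proof}
Let $r'=r+n-2$ be the number of punctures of $S$. Take the standard system of
$2g+r'$ simple loops at $*$ outside $\Delta$, with their admissible
orientations. It consists of $g+r'$ blocks, one for each handle and one for
each puncture, and the blocks occupy disjoint sectors at $*$. Two loops from
different blocks are neither equal nor inverse in $\pi_1(S)$, so they form a
pants pair in one order. Since $S$ is hyperbolic, $g+r'\geq2$, and the graph
is connected.
\end{proof}

\section{Rigidity of the Monodromy}
\label{sec:rigidity}

\subsection{Statement of the rigidity theorem}

For $s\in T\cap N$, let $\theta_s$ be the endomorphism of $G$ which is the
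identity on $F$ and sends $t$ to $s$.

\begin{theorem}
\label{thm:rigidity}
Let $\rho':\Pi_n\to\Out(G)$ be a homomorphism with the following properties.
\begin{enumerate}
\item[(a)] $\rho'=\rho$ on $D$.
\item[(b)] $\rho'(F)$ preserves the conjugacy class of each cuspidal subgroup
of $G$.
\item[(c)] $\rho'(F)$ has trivial image in $\Out(G/N)$.
\end{enumerate}
Then there exists $s\in T\cap N$ such that, for every $p\in\Pi_n$, there are
representatives $E$ of $\rho'(p)$ and $\tau$ of $\rho(p)$ with
\begin{equation}
\label{eq:intertwine}
E\circ\theta_s=\theta_s\circ\tau .
\end{equation}
\end{theorem}

We fix such a $\rho'$ until the end of this section.

\subsection{Several lemmata}

An automorphism of $G$ is called \emph{normalized} if it preserves $N$ and
induces the identity on $G/N$. By (c), every element of $\rho'(F)$ has a
normalized representative. Two of them differ by $\Inn(m)$ with $m\in N$,
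because $G/N$ is center-free. By Proposition \ref{prop:surface} and
$F\cap N=1$, we have the following uniqueness property.
\begin{quote}
(U) : If $a$ is admissible and $m\in N$ commutes with a conjugate of $a$ or of
$ac$, then $m=1$.
\end{quote}

\begin{lemma}
\label{lemma:support}
Let $a$ be admissible. Then $\rho'(a)$ has a unique normalized representative
$E_a$ which fixes $ac$, and there is a unique $s_a\in N$ with
$E_a(a)=s_a^{-1}as_a$. They have the following properties.
\begin{enumerate}
\item $E_a$ is the identity on $\Hout(a)$ and equals $\Inn(s_a^{-1})$ on
$\Hin(a)$.
\item $E_a(e)=s_a^{-1}e$.
\item $s_a\in A_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The uniqueness follows from (U). Let $E$ be a normalized representative of
$\rho'(a)$. By Lemma \ref{lemma:push} and (a), the class $\rho'(a)$ commutes
with $\rho'(q_a)=\rho(q_a)$. By (b) and Theorem \ref{thm:CGC}, $E$ permutes
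the verticial subgroups for $\mathcal C_a$. The groups of different pieces
remain nonconjugate in $G/N$, where $E$ acts trivially. So $E$ preserves the
conjugacy class of each verticial subgroup, as well as of each cuspidal one.

Let $H$ be $\Hin(a)$ or $\Hout(a)$, and write $E(H)=mHm^{-1}$. The image of
$m$ in $G/N=F$ normalizes $H$, hence lies in $H$. So we may take $m\in N$.
Then $\Inn(m^{-1})E$ preserves $H$ and is the identity modulo $N$. As
$H\cap N=1$, it is the identity on $H$.

We have found normalized representatives $E_a$ and $E_a'$ which are the
identity on $\Hout(a)$ and on $\Hin(a)$ respectively. Write
$E'_a=\Inn(s_a)E_a$ with $s_a\in N$. This gives 1. Applying $E_a$ to
$e(ac)e^{-1}\in\Hin(a)$, we see that $e^{-1}s_aE_a(e)\in N$ commutes with
$ac$, and 2 follows from (U). The groups $E_a(A_a)$ and $E'_a(A_a)$ are
conjugates of $A_a$ which contain $ac$ and $a$ respectively. By malnormality
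both are equal to $A_a$. Therefore $s_a$ normalizes $A_a$, and 3 follows.
\end{proof}

\begin{lemma}
\label{lemma:constant}
Let $(a_1,a_2)$ be a pants pair. Then $s_{a_1}=s_{a_2}$. This element $s$ lies
in $T$, and $E_{a_i}(a_is)=a_is$ for $i=1,2$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:pants} and \ref{lemma:support}, both $E_{a_2}$ and
$E_{a_1}$ fix the element
$$
a_1a_2c=a_1\cdot(a_2c)=(a_1a_2a_1^{-1})\cdot(a_1c).
$$
Their product is a normalized representative of $\rho'(a_1a_2)$. Hence
\begin{equation}
\label{eq:product}
E_{a_1}E_{a_2}=E_{a_1a_2}.
\end{equation}
Evaluating at $a_1$, we get
$s_{a_1}^{-1}a_1s_{a_1}=s_{a_1a_2}^{-1}a_1s_{a_1a_2}$. By (U) and Lemma
\ref{lemma:support} (3),
$$
s_{a_1}=s_{a_1a_2}\in\la a_1,t,t'\ra\cap\la a_1a_2,t,t'\ra .
$$
The group $\la a_1,a_2,t,t'\ra$ is free on $a_1,a_1a_2,t,t'$. Its retraction
which kills $a_1a_2$ fixes this intersection and maps it into $T$. Therefore
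$s_{a_1}\in T$. The pants pair $(a_2,a_2^{-1}a_1a_2)$ has the same product, so
the same argument gives $s_{a_2}=s_{a_1a_2}$.

Now evaluate (\ref{eq:product}) at $a_2$. We find that $E_{a_1}$ fixes
$$
s^{-1}a_2s=(a_1s)^{-1}(a_1a_2a_1^{-1})(a_1s).
$$
It also fixes $a_1a_2a_1^{-1}$. Thus $E_{a_1}(a_1s)(a_1s)^{-1}\in N$ commutes
with $a_1a_2a_1^{-1}$, and is trivial by (U). For $i=2$ we use the pair
$(a_2,a_2^{-1}a_1a_2)$ again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

By Lemmas \ref{lemma:generators} and \ref{lemma:constant}, the elements $s_a$
$(a\in\mathcal G)$ are all equal to one element $s\in T\cap N$, and
$E_a(as)=as$. For $a\in\mathcal G$, Lemmas \ref{lemma:push} and
\ref{lemma:support} show that $E_a\theta_s$ and $\theta_s\tau_a$ are both
given on generators of $G$ by
$$
u\mapsto u\ \ (u\in\Hout(a)),\qquad u\mapsto s^{-1}us\ \ (u\in\Hin(a)),\qquad
e\mapsto s^{-1}e,\qquad at\mapsto as.
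$$
So (\ref{eq:intertwine}) can be satisfied for $p=a$. For $\delta\in D$ we have
$\hat\delta\theta_s=\theta_s\hat\delta$, since $\hat\delta$ preserves $F$ and
fixes $t$ and $s$. So it can be satisfied for $p=\delta$.

The pairs $(E,\tau)$ with (\ref{eq:intertwine}) form a closed subgroup of the
profinite group $\Aut(G)\times\Aut(G)$. Hence the elements $p$ for which such
representatives exist form a closed subgroup of $\Pi_n$. It contains
$\mathcal G$ and $D$, and is therefore equal to $FD=\Pi_n$. \qed

\section{Proof of the Main Theorem}
\label{sec:proof}

\subsection{Some lemmata on invariant conjugacy classes}

We recognize cuspidal elements by the invariance of their conjugacy classes.

\begin{lemma}
\label{lemma:substitution}
Let $V$ be the free pro-$\Sigma$ group on $d,v,w$, and let
$u=u(v,w)\in\la v,w\ra$. If $u(d^{-1}vd,w)$ is conjugate to $u$ in $V$, then
$u$ is conjugate in $\la v,w\ra$ to an element of $\la v\ra$ or of $\la w\ra$.
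\end{lemma}

\begin{proof}
Choose $\ell\in\Sigma$, and let $V_0$ be the kernel of the map
$V\to\mathbf Z/\ell$ which sends $d$ to $1$ and $v,w$ to $0$. It is free on
$d^\ell$ and the elements $v_i=d^{-i}vd^i$, $w_i=d^{-i}wd^i$
$(0\leq i<\ell)$. By assumption $u(v_1,w_0)$ is conjugate in $V_0$ to
$u(v_i,w_i)$ for some $i$. Apply the map $V_0\to\la v,w\ra$ which sends $v_1$
to $v$, $w_0$ to $w$, and the other generators to $1$. The first element goes
to $u$, and the second goes into $\la v\ra$ or $\la w\ra$.
\end{proof}

The next lemma is a simple instance of the combinatorial section theorems of
\cite{HM4}. We prove it directly, by the usual positivity argument for the
Picard--Lefschetz formula (compare \cite{M2}, \cite{HM1}).

\begin{lemma}
\label{lemma:twist}
Let $a$ be admissible and separating, and let $\ell\in\Sigma$. Suppose that
$u\in F$ generates a pro-$\ell$ group and that $q_auq_a^{-1}$ is conjugate to
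$u$ in $F$. Then $u$ lies in a verticial subgroup of $F$ for $\mathcal C_a$.
\end{lemma}

\begin{proof}
Let $\tau_0\in\Aut(F)$ be induced by the multitwist of Lemma
\ref{lemma:push} (2). By assumption, $\tau=\Inn(f)\tau_0$ fixes $u$ for some
$f\in F$. Let $K\subset F$ be a characteristic open subgroup, put
$U=\la u\ra K$, and let $Y_K\to Y_U\to S-\{x\}$ be the corresponding
coverings. They are decomposed by the preimages of $\mathcal C_a$. For a curve
$C$ of the decomposition of $Y_U$, let $\varphi_C\in\mathbf Z_\ell$ be the
intersection number of the class of $u$ in $H_1(Y_U,\mathbf Z_\ell)$ with $C$.

We claim that $\varphi_C=0$. For a sufficiently divisible integer $M>0$, we
have $\tau^M=\Inn(f')\tau_0^M$ with $f'\in K$, and $\tau_0^M$ lifts to the
multitwist of $Y_U$ with exponents $m_C=\pm M/\deg C$. The sign depends only
on the curve below $C$. Since $u$ is fixed, the Picard--Lefschetz formula
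gives
\begin{equation}
\label{eq:PL}
\sum_C m_C\varphi_C\,[C]=0\quad\text{in } H_1(Y_U,\mathbf Z_\ell).
\end{equation}
Each $C$ separates a piece lying over the piece around $\Delta$ from a piece
$Z$ which does not. We orient $C$ as a boundary component of $Z$. Fix $Z$, and
let $C,C'\subset\partial Z$ be distinct. The pieces beyond $C$ and $C'$ have
punctures over $x$. So there is a path between punctures which enters $Z$
through $C$, leaves through $C'$, and meets no other curve of the
decomposition. Intersecting (\ref{eq:PL}) with this path, we see that
$m_C\varphi_C$ has the same value $\kappa$ for all $C\subset\partial Z$. Since
$\partial Z$ is homologous to a sum of loops around punctures,
$$
0=\sum_{C\subset\partial Z}\varphi_C=\kappa\sum_{C\subset\partial Z}m_C^{-1}.
$$
As $a$ is separating, all $C\subset\partial Z$ lie over the same curve, and
the rational numbers $m_C^{-1}$ have the same sign. Hence $\kappa=0$, which
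proves the claim.

The cyclic $\ell$-group $U/K$ is generated by $u$. Suppose that it stabilizes
no piece of $Y_K$. Then the group of every piece of $Y_U$ has proper image in
$U/K$, and is killed by a surjection $U\to U/K\to\mathbf Z/\ell$. This
character is therefore a linear combination of the intersection numbers with
the curves $C$. By the claim it vanishes on $u$, which is absurd. So $u$
stabilizes a piece of $Y_K$ for every $K$. The inverse limit of these nonempty
finite sets of pieces is nonempty, and the stabilizer of a point of the limit
is a verticial subgroup containing $u$.
\end{proof}

\subsection{Relation between F-admissibility and FC-admissibility}

\begin{proposition}
\label{prop:F=FC}
Every F-admissible automorphism $\alpha$ of $\Pi_n$ is FC-admissible.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known} (2), it suffices to show that $\alpha$ permutes the
cuspidal subgroups of $F$. Let $\bar F=F/(F\cap K_{n-1})$ be the pro-$\Sigma$
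fundamental group of $S$. The same theorem, applied to $\Pi_n/K_{n-1}$, shows
that $\alpha$ permutes the cuspidal subgroups of $\bar F$.

Let $z$ generate a cuspidal subgroup of $F$, and let $u\neq1$ generate the
pro-$\ell$ part of $\la\alpha(z)\ra$ for some $\ell\in\Sigma$. The
$F$-conjugacy class of $u$ is invariant under $\Pi_n$. The image $\bar u$ in
$\bar F$ is trivial or lies in a cuspidal subgroup. We show that $u$ lies in a
cuspidal subgroup of $F$.

We choose a separating admissible element $a$ as follows. If $S$ has
punctures, we take an element of $\mathcal G$ around a puncture. If $S$ is
closed, we take a loop which surrounds the first handle; it forms a pants pair
with a generator of the second handle. In both cases there is a pants pair
$(a,a_2)$, by Lemma \ref{lemma:pants} (3). By Lemma \ref{lemma:twist}, we may
assume after conjugation that $u$ lies in $\la a,c\ra$, $\Hin(a)$ or
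$\Hout(a)$.

If $S$ is closed, then $\bar u=1$, while $\Hin(a)$ and $\Hout(a)$ inject into
$\bar F$. So $u\in\la a,c\ra$. If $S$ has punctures, then
$\Hin(a)=\la a\ra$, and $\Hout(a)\to\bar F$ is an isomorphism. Under this
isomorphism, a cuspidal subgroup of $\bar F$ corresponds to a cuspidal
subgroup of $F$ or to a conjugate of $\la ac\ra$. So we are reduced to the
case $u\in\la a,c\ra$ again.

Put $d=a_2c$ and $W=\la a,a_2,c\ra$, which is free on $d,c,a$. By Lemma
\ref{lemma:push} (2) for $a_2$, the element $u=u(c,a)$ is conjugate in $F$ to
$u(d^{-1}cd,a)$. If they are conjugate in $W$, then $u$ is conjugate into
$\la c\ra$ or $\la a\ra$ by Lemma \ref{lemma:substitution}. Otherwise, by
Proposition \ref{prop:surface} (3), $u$ is conjugate in $W$ into $\la a\ra$,
$\la a_2\ra$ or $\la aa_2c\ra$. The last two are impossible, since the
exponent sum of $a_2$ in $u$ is zero. Now $\la c\ra$ is cuspidal. The group
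$\la a\ra$ is cuspidal if $S$ has punctures, and is excluded by $\bar u=1$ if
$S$ is closed.

Thus $u$ lies in a cuspidal subgroup $I$. Since $\alpha(z)$ commutes with $u$,
we have $\alpha(\la z\ra)\subset I$. The same argument shows that
$\alpha^{-1}(I)$ lies in a cuspidal subgroup, which must be $\la z\ra$ by
Proposition \ref{prop:surface} (2). Hence $\alpha(\la z\ra)=I$.
\end{proof}

\subsection{Extension to $n+1$ points}

Let $\alpha$ be an FC-admissible automorphism of $\Pi_n$. For $i\leq n-1$,
the cuspidal subgroups of $F$ at $x_i$ are the only ones contained in $K_i$,
so $\alpha$ preserves their conjugacy class. After composing with an inner
automorphism, we may assume that $\alpha(\la c\ra)=\la c\ra$. Let
$\mathcal B$ be the group of FC-admissible automorphisms with this property.
Every $\alpha\in\mathcal B$ preserves $F$ and $D$.

\begin{definition}
An \emph{extension} of $\alpha\in\mathcal B$ is an endomorphism $\beta$ of $G$
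with the following properties.
\begin{enumerate}
\item $\beta=\alpha$ on $F$, and $\beta(t)\in T\cap N$.
\item For every $p\in\Pi_n$ and every representative $\tau$ of $\rho(p)$,
there is a representative $\tau'$ of $\rho(\alpha(p))$ with
$\tau'\beta=\beta\tau$.
\end{enumerate}
\end{definition}

It is enough to check 2 for one representative $\tau$, because
$\beta\Inn(w)=\Inn(\beta(w))\beta$. An extension maps $T$ into $T$ and $N$
into $N$. Hence the composite of extensions of $\alpha_1$ and $\alpha_2$ is an
extension of $\alpha_1\alpha_2$.

\begin{proposition}
\label{prop:extension}
Every $\alpha\in\mathcal B$ has an extension $\beta$. It is an automorphism of
$G$ which permutes the cuspidal subgroups, and it preserves the conjugacy
classes of those at $x_1,\dots,x_n$.
\end{proposition}

\begin{proof}
\emph{Existence.} Write $\alpha(c)=c^\lambda$, where $\lambda$ is a unit of
the pro-$\Sigma$ completion of $\mathbf Z$. There is an automorphism $h$ of
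$T$ which sends $c$ to $c^\lambda$ and $t,t'$ to conjugates of
$t^\lambda,t'^\lambda$. Indeed, $T$ is the pro-$\Sigma$ fundamental group of
$\mathbf P^1-\{0,1,\infty\}$, and we may use an element of
$\operatorname{Gal}(\bar{\mathbf Q}/\mathbf Q)$ with cyclotomic character
$\lambda$, followed by an inner automorphism. Let $\beta_0\in\Aut(G)$ be equal
to $\alpha$ on $F$ and to $h$ on $T$. It preserves $N$ and permutes the
cuspidal subgroups. We put
$$
\rho'(p)=\beta_0^{-1}\rho(\alpha(p))\beta_0\in\Out(G).
$$
For $\delta\in D$, we have
$\beta_0^{-1}\widehat{\alpha(\delta)}\beta_0=\hat\delta$, as one checks on $F$
and on $T$. So $\rho'$ satisfies (a) of Theorem \ref{thm:rigidity}. It
satisfies (b) and (c), because $\rho$ does and $\alpha(F)=F$. Let $s$ be given
by the theorem. Then $\beta=\beta_0\theta_s$ is an extension of $\alpha$.

\emph{Bijectivity.} We show that the identity has only the trivial extension.
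Such an extension is of the form $\theta_s$. For an admissible $a$, we have
$\Inn(w)\tau_a\theta_s=\theta_s\tau_a$ for some $w\in G$. Reducing modulo $N$
gives $w\in N$. Evaluating at $ac$ gives $w=1$ by (U). Evaluating at $a$ gives
$t^{-1}at=s^{-1}as$, and so $s=t$ by (U). It follows that an extension of
$\alpha^{-1}$ is inverse to $\beta$. In particular $\beta(T)=T$ and
$\beta(N)=N$.

\emph{Cusps.} The punctures of $S$ are treated by $\beta|_F=\alpha|_F$. Let
$u\in T$ be $\beta(t)$ or $\beta(t')$. The conjugacy classes of $t$ and $t'$
are invariant under $\rho(\Pi_n)$, and $\beta$ normalizes $\rho(\Pi_n)$. Hence
$\tau_a(u)$ is conjugate to $u$ in $G$, and therefore in the malnormal
subgroup $A_a$. This group is free on $d=at$, $t$ and $t'$, and
$\tau_a(u)=u(d^{-1}td,t')$. By Lemma \ref{lemma:substitution}, $u$ is
conjugate in $T$ into $\la t\ra$ or $\la t'\ra$. We have $1\neq\beta(t)\in N$,
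$\beta(t')\notin N$ and $\la t'\ra\cap N=1$. So $\beta(t)$ is conjugate to
some $t^\mu$ and $\beta(t')$ to some $t'^\nu$. The exponents are units, since
$\beta$ induces an automorphism of the abelianization of $T$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{thm:main}]
Statement (1) is Proposition \ref{prop:F=FC}. The injectivity in (2) follows
from (1) and Theorem \ref{thm:known} (1).

For the surjectivity, let $\alpha\in\mathcal B$ and let $\beta$ be an
extension of $\alpha$. By (\ref{eq:fiber product}), the formula
$$
\tilde\alpha(E,p)=(\beta E\beta^{-1},\alpha(p))
$$
defines an automorphism of $\Pi_{n+1}$. It induces $\alpha$ on $\Pi_n$ and
$\beta$ on $K_{n+1}=G$. It remains to show that it preserves
$K_i\subset\Pi_{n+1}$ for $i\leq n$.

The group $N_i=G\cap K_i$ is normally generated in $G$ by a cuspidal subgroup
at $x_i$, so $\tilde\alpha$ preserves it by Proposition
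\ref{prop:extension}. The group $GK_i$ is the inverse image of the $i$-th
kernel in $\Pi_n$, so $\tilde\alpha$ preserves it as well. We have
$$
GK_i/N_i=(G/N_i)\times(K_i/N_i),
$$
and $G/N_i$ is center-free, being the group of a hyperbolic surface. Therefore
$K_i/N_i$ is the centralizer of $G/N_i$ in $GK_i/N_i$, and
$\tilde\alpha(K_i)=K_i$. Thus $\tilde\alpha$ is an F-admissible lift of
$\alpha$.
\end{proof}

\begin{thebibliography}{HMM}

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[HS]{HS} D. Harbater and L. Schneps, Fundamental groups of moduli and
the Grothendieck--Teichm\"uller group, Trans. Amer. Math. Soc. 352 (2000),
3117--3148.

\bibitem[HMM]{HMM} Y. Hoshi, A. Minamide and S. Mochizuki,
Group-theoreticity of numerical invariants and distinguished subgroups of
configuration space groups, Kodai Math. J. 45 (2022), 295--348.

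\bibitem[HM1]{HM1} Y. Hoshi and S. Mochizuki, On the combinatorial anabelian
geometry of nodally nondegenerate outer representations, Hiroshima Math. J. 41
(2011), 275--342.

\bibitem[HM2]{HM2} Y. Hoshi and S. Mochizuki, Topics surrounding the
combinatorial anabelian geometry of hyperbolic curves I: Inertia groups and
profinite Dehn twists, Adv. Stud. Pure Math. 63 (2012), 659--811.

\bibitem[HM3]{HM3} Y. Hoshi and S. Mochizuki, \emph{Topics surrounding the
combinatorial anabelian geometry of hyperbolic curves II: Tripods and
combinatorial cuspidalization}, Lecture Notes in Math. 2299, Springer, 2022.

\bibitem[HM4]{HM4} Y. Hoshi and S. Mochizuki, Topics surrounding the
combinatorial anabelian geometry of hyperbolic curves IV: Discreteness and
sections, Nagoya Math. J. (2024).

\bibitem[I]{I} Y. Ihara, On the stable derivation algebra associated with some
braid groups, Israel J. Math. 80 (1992), 135--153.

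\bibitem[M1]{M1} S. Mochizuki, Semi-graphs of anabelioids, Publ. Res. Inst.
Math. Sci. 42 (2006), 221--322.

\bibitem[M2]{M2} S. Mochizuki, A combinatorial version of the Grothendieck
conjecture, Tohoku Math. J. 59 (2007), 455--479.

\bibitem[M3]{M3} S. Mochizuki, On the combinatorial cuspidalization of
hyperbolic curves, Osaka J. Math. 47 (2010), 651--715.

\bibitem[MT]{MT} S. Mochizuki and A. Tamagawa, The algebraic and anabelian
geometry of configuration spaces, Hokkaido Math. J. 37 (2008), 75--131.

\bibitem[T]{T} H. Tsunogai, The stable derivation algebras for higher genera,
Israel J. Math. 136 (2003), 221--250.

\end{thebibliography}

\end{document}
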